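\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\vs{\vspace{0.3cm}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Bir{\mathsf{Bir}}
\def\PGL{\mathsf{PGL}}
\def\SL{\mathsf{SL}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sS{\mathsf{S}}

\begin{document}

\title[Endomorphisms of the Cremona group]{The endomorphisms of the \textsc{Cremona} group are standard: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using derivations of the field $\C$, we give an elementary proof of \textsc{D\'eserti}'s classification of the endomorphisms of the \textsc{Cremona} group.
\end{abstract}

\maketitle

\noindent The \textsc{Cremona} group $\Bir(\P^2(\C))$ consists of the rational self-maps of the complex projective plane that have a rational inverse. It contains the linear maps, which form $\PGL_3(\C)$, and the quadratic involution $\sigma=(yz:xz:xy)$.

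\begin{thm}[\textsc{Noether}, \textsc{Castelnuovo}; see \cite{AC}]\label{noether}
{\sl No proper subgroup of $\Bir(\P^2(\C))$ contains both $\PGL_3(\C)$ and $\sigma$.}
\end{thm}

\noindent Given a field embedding $\lambda\colon\C\to\C$ and a rational map $f$, write $\lambda(f)$ for the result of applying $\lambda$ to the coefficients of $f$. Then $f\mapsto\lambda(f)$ is an injective endomorphism of the \textsc{Cremona} group. After determining the automorphisms of this group (\cite{De1}), \textsc{D\'eserti} showed that up to conjugation there are no other nontrivial endomorphisms:

\begin{thm}[\cite{De3}]\label{main}
{\sl Every nontrivial endomorphism $\varphi$ of $\Bir(\P^2(\C))$ has the form
$$\varphi(f)=\psi\,\lambda(f)\,\psi^{-1},$$
where $\lambda\colon\C\to\C$ is a field embedding and $\psi$ is a birational map. Every such endomorphism is therefore injective.}
\end{thm}

\noindent (The formula is printed in \cite{De3} with $\psi$ inside $\lambda$. The remark at the end of this note explains why it has to be read as above.) A surjective endomorphism is nontrivial, so we get:

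\begin{cor}
{\sl The group $\Bir(\P^2(\C))$ is Hopfian: its surjective endomorphisms are bijective.}
\end{cor}

\noindent The proof in \cite{De3} (see also \cite{De4}) starts from the classification of the embeddings of $\SL_3(\Z)$ in the \textsc{Cremona} group (\cite{De2}), which depends on the dynamics of birational maps of surfaces (\cite{DF}). It then applies the theorem of \textsc{Borel} and \textsc{Tits} (\cite{BT}). One can also start from \textsc{Cantat}'s classification of the homomorphisms $\PGL_{n+1}(\C)\to\Bir(M)$ with $\dim M=n$ (\cite{Ca}), which goes through degree bounds and \textsc{Weil}'s regularization theorem.

We use none of these results. Besides Theorem \ref{noether} and basic algebraic geometry, we need three classical facts:
\begin{itemize}
\item $\PGL_n(F)$ is simple when $n\geq2$ and $F$ is algebraically closed;
\item a field between $\C$ and $\C(x,y)$ of transcendence degree $1$ over $\C$ has the form $\C(u)$ (\textsc{L\"uroth});
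\item $\C^2$ is simply connected.
\end{itemize}

We work in the chart $z=1$ and set $K=\C(x,y)$. The action $g\cdot w=w\circ g^{-1}$ identifies the \textsc{Cremona} group with the group of $\C$-automorphisms of $K$. We shall find the two coordinates of $\psi^{-1}$ as invariant functions of two commuting copies of $\PGL_2(\C)$. They are supplied by the following statement:

\begin{pro}\label{key}
{\sl Let $\Gamma$ and $\sS$ be subgroups of $\Bir(\P^2(\C))$ that centralize each other. Assume that $\Gamma$ is countable and that $\sS$ is isomorphic to $\PGL_2(\C)$ as an abstract group. Then $\sS$ acts nontrivially on the field $K^\Gamma$ of $\Gamma$-invariant functions.}
\end{pro}

\noindent The idea of obtaining invariant vector fields from uncountability comes from \cite{De1}. Here they are produced by the cocycle $g\mapsto g\delta g^{-1}-\delta$, where $\delta$ is a derivation of $\C$; this is a form of \textsc{Kolchin}'s logarithmic derivative (\cite{Ko}).

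\begin{proof}[{\sl Proof}]
Suppose that $\sS$ fixes every element of $E=K^\Gamma$. We show that $\sS$ is countable, which is absurd.

Let $V$ be the $E$-vector space of $\C$-linear derivations of $K$ that commute with $\Gamma$. It lies in $K\partial_x\oplus K\partial_y$, so a maximal $K$-linearly independent family in $V$ has at most two elements. The coordinates of an element of $V$ in this family are unique, hence $\Gamma$-invariant. Thus $\dim_EV\leq2$.

The group $\sS$ acts on $V$ by conjugation, and the action is $E$-linear by assumption. If it were nontrivial, the nonabelian simple group $\sS$ would embed in $\SL(V)$. But $\SL(V)$ has at most one element of order $2$, whereas $\PGL_2(\C)$ has several. So $\sS$ acts trivially on $V$.

Choose a countable algebraically closed field $k\subset\C$ such that $\gamma\cdot x$ and $\gamma\cdot y$ lie in $k(x,y)$ for all $\gamma\in\Gamma$. Let $\delta\colon\C\to\C$ be any derivation vanishing on $k$, and extend it to $K$ by $\delta x=\delta y=0$. It commutes with every $\gamma\in\Gamma$, because the derivations $\gamma^{-1}\delta\gamma$ and $\delta$ agree on $\C$, $x$ and $y$. For $g\in\sS$, the derivation
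$$c(g)=g\delta g^{-1}-\delta$$
vanishes on $\C$ and commutes with $\Gamma$, so it belongs to $V$. Consequently
$$c(gh)=c(g)+g\,c(h)\,g^{-1}=c(g)+c(h)\qquad\text{for all }g,h\in\sS.$$
Since $\sS$ has no nontrivial abelian quotient, $c=0$. Every $g\in\sS$ thus commutes with $\delta$, and $\delta(g\cdot x)=\delta(g\cdot y)=0$.

It remains to check that a function $w\in K$ killed by all these $\delta$ lies in the countable field $k(x,y)$. Write $w=P/Q$ in lowest terms, with $Q$ monic for the lexicographic order. From $Q\,\delta P=P\,\delta Q$ we see that $Q$ divides $\delta Q$. All monomials of $\delta Q$ are smaller than the leading monomial of $Q$, so $\delta Q=0$, and then $\delta P=0$. Now any $t\in\C\setminus k$ belongs to a transcendence basis of $\C$ over $k$, so $\delta t=1$ for a suitable $\delta$. Hence the coefficients of $P$ and $Q$ lie in $k$.
\end{proof}

\noindent We also need the one-dimensional analogue of Theorem \ref{main}. It is classical, and is a special case of \cite{BT}, but a direct computation suffices.

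\begin{lem}\label{line}
{\sl Every nontrivial endomorphism $\rho$ of $\PGL_2(\C)$ is conjugate to $h\mapsto\lambda(h)$ for some field embedding $\lambda\colon\C\to\C$.}
\end{lem}

\begin{proof}[{\sl Proof}]
By simplicity $\rho$ is injective. So $\rho(z+1)$, like $z+1$, has infinite order and is conjugate to its square. A map $\alpha z$ is conjugate to its square only if $\alpha^2=\alpha^{\pm1}$, and then it has finite order. We may therefore assume that $\rho(z+1)=z+1$. The centralizer of $z+1$ is the group of translations, so $\rho(z+t)=z+\lambda(t)$, where $\lambda$ is additive and injective and $\lambda(1)=1$.

The map $\rho(\alpha z)$ conjugates $z+\lambda(t)$ to $z+\lambda(\alpha t)$ for all $t$. Taking $t=1$ shows that it is affine with slope $\lambda(\alpha)$. It follows that $\lambda(\alpha t)=\lambda(\alpha)\lambda(t)$, so $\lambda$ is a field embedding. After conjugating by a translation we have $\rho(-z)=-z$. As $\rho(\alpha z)$ commutes with this map, it equals $\lambda(\alpha)z$.

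Finally $\rho(1/z)$ conjugates $2z$ to $z/2$, so it has the form $\beta/z$. Since $1-1/z$ has order $3$, so does its image $1-\beta/z$, which sends $0\mapsto\infty\mapsto1\mapsto1-\beta$. Thus $\beta=1$. The affine maps and $1/z$ generate $\PGL_2(\C)$, and the lemma follows.
\end{proof}

\vs

\noindent Put $s=(y,x)$ and consider the two commuting groups
$$\sA=\{(h(x),y)\mid h\in\PGL_2(\C)\},\qquad \sB=s\sA s=\{(x,h(y))\mid h\in\PGL_2(\C)\}.$$

\begin{proof}[{\sl Proof of Theorem \ref{main}}]
The endomorphism $\varphi$ is injective on $\sA$, and hence on $\sB$. Otherwise, by simplicity, it would be trivial on both. Its kernel would contain $\sigma=(1/x,1/y)$ and $(x+1,y)$, hence the simple group $\PGL_3(\C)$, hence everything by Theorem \ref{noether}.\vs

\noindent{\sl 1. The invariant functions of $\varphi(\sB)$.} For a countable algebraically closed field $F\subset\C$, let $K_F$ be the field of invariants of the countable group
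$$\Gamma_F=\{\varphi(x,h(y))\mid h\in\PGL_2(F)\}.$$
By Proposition \ref{key}, $\varphi(\sA)$ acts nontrivially on $K_F$; in particular $K_F\neq\C$. An element of $K$ algebraic over $K_F$ has a finite $\Gamma_F$-orbit, and is therefore fixed, since $\Gamma_F$ is infinite and simple. So $K_F$ is algebraically closed in $K$. As $K_F\neq K$, its transcendence degree over $\C$ is $1$.

The extension $K_F\subset K_{\overline{\Q}}$ is then algebraic, so $K_F=K_{\overline{\Q}}$ for every $F$. Since $\varphi(\sB)$ is the union of the $\Gamma_F$, it fixes this field pointwise. By \textsc{L\"uroth}'s theorem the field has the form $\C(u)$. The action of $\varphi(\sA)$ on it is given by
$$u\circ\varphi(h(x),y)=\rho(h)\circ u,$$
where $\rho$ is a nontrivial endomorphism of $\PGL_2(\C)$. By Lemma \ref{line}, we can choose the generator $u$ so that $\rho(h)=\lambda(h)$ for a field embedding $\lambda$.\vs

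\noindent{\sl 2. The conjugating map.} Set $v=u\circ\varphi(s)$ and $\pi=(u,v)$. Since $s$ exchanges $\sA$ and $\sB$, the function $v$ is invariant under $\varphi(\sA)$ and satisfies $v\circ\varphi(x,h(y))=\lambda(h)\circ v$. Therefore
\begin{equation}\label{equiv}
\pi\circ\varphi(g)=\lambda(g)\circ\pi\qquad\text{for all }g\in\sA\cup\sB\cup\{s\}.
\end{equation}
In particular, for each $(i,j)\in\Z^2$, composition with $\varphi(x+i,y+j)$ is a $\C$-automorphism of $K$ sending $(u,v)$ to $(u+i,v+j)$.

We claim that $\pi$ is birational. Note that a Zariski closed subset of $\C^2$ invariant under the translations of $\Z^2$ is either empty or equal to $\C^2$. Applied to the closure of the image of $\pi$, this shows that $\pi$ is dominant, so $K$ is a finite extension of $\C(u,v)$. Let $X$ be the irreducible affine surface whose ring of functions is the integral closure of $\C[u,v]$ in $K$. Through the automorphisms above, every translation of $\Z^2$ lifts to an automorphism of $X$. The branch locus of the finite morphism $(u,v)\colon X\to\C^2$ is thus a proper Zariski closed subset invariant under $\Z^2$, so it is empty. Hence $X$ is a connected unramified covering of $\C^2$, and its degree $[K:\C(u,v)]$ is $1$. This proves the claim.

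Replace $\varphi$ by $f\mapsto\pi\varphi(f)\pi^{-1}$. By \eqref{equiv}, the group
$$\mathsf{G}=\{f\in\Bir(\P^2(\C))\mid\varphi(f)=\lambda(f)\}$$
now contains $\sA$, $\sB$ and $s$.\vs

\noindent{\sl 3. The map $m=(xy,y)$ belongs to $\mathsf{G}$.} As in the last step of \cite{De3}, we use diagonal maps to find its image up to constants, and relations to find the constants.

For $\alpha,\beta\in\Q^*$, the maps $d=(\alpha x,\beta y)$ and $mdm^{-1}=(\alpha\beta x,\beta y)$ are both fixed by $\varphi$. So $m^{-1}\varphi(m)=(w_1,w_2)$ commutes with every such $d$. The functions $w_1/x$ and $w_2/y$ are then invariant under the Zariski dense group $(\Q^*)^2$, hence constant:
$$\varphi(m)=m\circ(ax,by),\qquad a,b\in\C^*.$$

The map $m\circ(x+1,y)\circ m^{-1}=(x+y,y)$ conjugates $(x,y+1)$ to $(x+1,y+1)$. Its image under $\varphi$ is $m\circ(x+a,y)\circ m^{-1}=(x+ay,y)$, which conjugates $(x,y+1)$ to $(x+a,y+1)$. Since $\varphi$ fixes the integer translations, $a=1$.

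The map $m\circ(1/x,y)=(y/x,y)$ is an involution. Its image under $\varphi$ is $(by/x,by)$, whose square is $(bx,b^2y)$. Hence $b=1$, and $\varphi(m)=m=\lambda(m)$.\vs

\noindent{\sl 4. Conclusion.} The group $\mathsf{G}$ contains the diagonal maps, the transvection $(x+1,y)$ and the two transpositions
$$s=(y:x:z)\qquad\text{and}\qquad m\circ(x,1/y)=(x:z:y).$$
These generate $\PGL_3(\C)$. It also contains $\sigma=(1/x,y)\circ(x,1/y)$. By Theorem \ref{noether} it is the whole \textsc{Cremona} group, which proves the theorem with $\psi=\pi^{-1}$.
\end{proof}

\noindent{\bf Remark.} In \cite{De3} the conclusion is written $\varphi(f)=\lambda(\psi f\psi^{-1})$. When $\lambda$ is surjective, this is equivalent to our formula after a change of $\psi$. In general the conjugation must be performed last. Indeed, take a nonsurjective $\lambda$, a number $t\notin\lambda(\C)$, and $\psi=(tx,y)$. The image of $f\mapsto\psi\lambda(f)\psi^{-1}$ does not contain $(x+1,y)$, because $\psi^{-1}\circ(x+1,y)\circ\psi=(x+1/t,y)$ is not defined over $\lambda(\C)$. Yet every endomorphism of the printed form has $(x+1,y)$ in its image. The argument of \cite{De3} normalizes $\varphi$ by conjugations in the target, so Theorem \ref{main} is the statement proved there.

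\end{document}
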